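\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{assumptionA}{Assumption A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hd}{\mathbb{H}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Sph}{\mathfrak{S}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\lc}{\lambda_{\mathrm{c}}}
\newcommand{\zc}{z_{\mathrm{c}}}
\numberwithin{equation}{section}

\title{A short proof of the critical threshold expansion for stretched-out hyperbolic random connection models}
\author{Claude}
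\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dickson used the lace expansion to find the asymptotics of the critical intensity of stretched-out random connection models (RCMs) on hyperbolic space. We give a short proof by counting the neighbours of a vertex that stay in an infinite cluster when that vertex is deleted. The argument needs no lace expansion, spherical transform or sharpness theorem. It also gives the contribution of cycles of every length, with a smaller error term. We apply it to a heat kernel RCM and to the Boolean disc RCM, where we correct a factor of two.
\end{abstract}

\section{Introduction}

When a percolation model has few short cycles, its clusters resemble a branching process, and one expects an infinite cluster to appear when the mean degree is slightly above $1$. Penrose \cite{Pen93} confirmed this for spread-out models in Euclidean space. The corrections to the value $1$ are harder to find, and rigorous computations of their coefficients have usually relied on the lace expansion \cite{HofSak05,DH23}.

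Dickson \cite{Dic25} carried out such a computation for stretched-out random connection models (RCMs) on the hyperbolic space $\Hd$. If the adjacency function $\varphi$ has total mass $a$, his main theorem says that the critical intensity satisfies
\begin{equation}\label{eq:intro}
a\lc=1+\frac{\varphi^{\star3}(o,o)}{a^2}+\frac32\,\frac{\varphi^{\star4}(o,o)}{a^3}+\text{error},
\end{equation}
with an error bound that is explicit in $\varphi$.

This paper gives an elementary proof under the same assumptions. Let $\theta$ be the probability that a vertex placed at the origin $o$ lies in an infinite cluster. Let $N$ count the neighbours of $o$ that lie in an infinite cluster after $o$ is deleted. Then $\Prob(N\ge1)=\theta$ and $\E N=a\lambda\theta$, so
\begin{equation}\label{eq:idea}
(a\lambda-1)\,\theta=\E\,(N-1)_+ .
\end{equation}
Near the threshold, the typical way to have $N\ge2$ is for $o$ to lie on a cycle with a path to infinity leaving from one of its other vertices. The expected number of $n$-cycles through $o$ is $\frac12\lambda^{n-1}\varphi^{\star n}(o,o)$, and each has $n-1$ other vertices. This accounts for the coefficients $1$ and $\frac32$ in \eqref{eq:intro}. A union bound makes the picture rigorous in one direction, and Bonferroni's inequality does so in the other.

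\paragraph{Notation.} The symbols $\Oh$, $o(\cdot)$ and $\sim$ refer to the limit $L\to\infty$ unless stated otherwise, and $(x)_+=\max\{x,0\}$. The letter $C$ stands for an absolute constant and $C_d$ for one depending only on $d$. Both may change from line to line.

\section{The Model and the Results}

\subsection{The Model}

\paragraph{Hyperbolic space.}
Fix $d\ge2$. Let $\Hd$ be hyperbolic space of curvature $-1$, with volume measure $\mu$ and origin $o$, and let $B_r$ be the ball of radius $r$ about $o$. Isometries preserve $\mu$, and any two points are exchanged by some isometry. In polar coordinates, $\mu$ is the product of $\Sph_{d-1}(\sinh r)^{d-1}\dd r$ and the uniform law on directions, where $\Sph_{d-1}=2\pi^{d/2}/\Gamma(d/2)$. The angle $\alpha\in[0,\pi]$ between a uniform direction and a fixed one has density $(\Sph_{d-2}/\Sph_{d-1})(\sin\alpha)^{d-2}$.

\paragraph{Random connection model.}
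An \emph{adjacency function} is a measurable map $\varphi\colon[0,\infty)\to[0,1]$, and $\varphi(x,y)$ means $\varphi(\mathrm{dist}(x,y))$. The RCM is the random graph $\xi$ whose vertices form a Poisson process $\eta$ of intensity $\lambda\mu$, with distinct vertices $x,y$ joined independently with probability $\varphi(x,y)$. Its connected components are called \emph{clusters}.

For a finite set $A\subset\Hd$, the graph $\xi^A$ is built in the same way on $\eta\cup A$, and we call the points of $A$ \emph{added points}. For $A'\subset A$ we regard $\xi^{A'}$ as an induced subgraph of $\xi^A$. See \cite[Section~2]{HHLM19} for a formal construction. We always write $\Cl(x)$ for the vertex set of the cluster of $x$ in $\xi^x=\xi^{\{x\}}$, so $\Cl(x)$ makes no use of any other added point.

\paragraph{Critical intensity.}
Given a family $\{\varphi_L\}_{L>0}$ of adjacency functions, $\lc(L)$ is the infimum of those $\lambda$ for which the RCM with adjacency function $\varphi_L$ almost surely has an infinite cluster. We usually leave the dependence on $L$ implicit.

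\subsection{Results}

We start with the two models treated in \cite{Dic25}. The \emph{Boolean disc RCM} has $\varphi_L(r)=\mathbf 1\{r<L\}$.

\begin{theorem}\label{thm:boolean}
The Boolean disc RCM satisfies
\begin{equation}\label{eq:boolean}
\mu(B_L)\lc(L)=1+(1+o(1))\,\frac{\Sph_{d-2}}{\Sph_{d-1}}\,\frac{2^{d+1}}{d-1}\,\e^{-\frac12(d-1)L}.
\end{equation}
Consequently
\begin{equation}\label{eq:boolean2}
\frac{\Sph_{d-1}\e^{(d-1)L}}{(d-1)2^{d-1}}\,\lc(L)-1\sim
\begin{cases}
\frac{8}{\pi}\e^{-L/2}& d=2,\\
4\e^{-L}& d=3,\\
\frac{64}{3\pi}\e^{-3L/2}& d=4,\\
20\e^{-2L}& d=5,\\
\frac{(d-1)^2}{d-3}\e^{-2L}& d\ge6.
\end{cases}
\end{equation}
\end{theorem}

In \cite[Theorem~2.2]{Dic25} the factor $2^{d+1}$ appears as $2^{d+2}$, which also changes \eqref{eq:boolean2} for $d\le5$. The difference comes from an arithmetic slip in a volume computation there (see Remark~\ref{rem:factor}), and it does not affect the general theorem of that paper.

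For the second model, let
\[
H_t(r)=(2\pi t)^{-3/2}\,\frac{r}{\sinh r}\,\exp\Big(-\frac t2-\frac{r^2}{2t}\Big)
\]
be the heat kernel on $\mathbb H^3$. It has total mass $1$ and satisfies $H_s\star H_t=H_{s+t}$ \cite{DM88}. The \emph{heat kernel RCM} has $\varphi_L=\Acal_LH_L$, where $0<\Acal_L\le(2\pi L)^{3/2}\e^{L/2}$.

\begin{theorem}\label{thm:heat}
The heat kernel RCM satisfies
\[
\Acal_L\lc(L)=1+\frac{\Acal_L}{(2\pi L)^{3/2}}\sum_{n\ge3}\frac{n-1}{2n^{3/2}}\,\e^{-nL/2}+\Oh\big(\Acal_L^2L^{-9/2}\e^{-5L/2}\big).
\]
\end{theorem}

Moving the terms with $n\ge5$ into the error gives \cite[Theorem~2.4]{Dic25}.

The general result has the same hypothesis as in \cite{Dic25}.

\begin{assumptionA}
The family $\{\varphi_L\}_{L>0}$ has the following two properties.
\begin{enumerate}
\item[(A.1)] For every $L>0$, the mass $a:=\int\varphi_L(o,x)\,\mu(\mathrm dx)$ is positive and finite.
\item[(A.2)] For every $R>0$, we have $a^{-1}\int_{B_R}\varphi_L(o,x)\,\mu(\mathrm dx)\to0$ as $L\to\infty$.
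\end{enumerate}
\end{assumptionA}

Let $\varphi^{\star1}=\varphi$ and $\varphi^{\star(n+1)}(x,y)=\int\varphi(x,w)\varphi^{\star n}(w,y)\,\mu(\mathrm dw)$. Define
\[
\ell_n:=\frac{\varphi^{\star n}(o,o)}{a^{n-1}},\qquad
t_{i,j,k}:=\frac{1}{a^{i+j+k-2}}\int\varphi^{\star i}(o,x)\,\varphi^{\star j}(o,x)\,\varphi^{\star k}(o,x)\,\mu(\mathrm dx).
\]
These are the weights of a cycle and of three paths with common endpoints. Set
\[
T:=t_{1,2,2}+t_{2,2,2},\qquad \Omega:=T+\ell_5+\ell_6 .
\]

\begin{theorem}\label{thm:main}
Let $d\ge2$ and suppose that Assumption~A holds. Then $a\lc(L)\to1$, and
\begin{equation}\label{eq:main}
a\lc(L)=1+\sum_{n\ge3}\frac{n-1}{2}\,\ell_n+\Oh(T).
\end{equation}
In particular,
\begin{equation}\label{eq:trunc}
a\lc(L)=1+\ell_3+\tfrac32\ell_4+\Oh(\Omega).
\end{equation}
The implied constants are absolute.
\end{theorem}

\begin{remark}
The main theorem of \cite{Dic25}, Theorem~7.5, is \eqref{eq:trunc} with the error term
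\[
\Oh\big(\ell_3^2+\ell_4^2+\Omega+\mathcal E(L)+\beta(L)^m\big)\qquad\text{for each fixed }m\in\mathbb N.
\]
There $a$ is written $\|\varPhi_L\|_{1\to1}$, the quantity $\Omega$ is the same as ours, and $\mathcal E(L)$ and $\beta(L)$ are two further non-negative functions of $\varphi_L$. Theorem~\ref{thm:main} therefore contains that theorem, as well as \cite[Proposition~2.5]{Dic25}.
\end{remark}

\subsection{Background and Discussion}

For RCMs on $\mathbb R^d$, Penrose \cite{Pen91} proved $a\lc\ge1$ by comparison with a branching process, and Meester, Penrose and Sarkar \cite{MPS97} proved $a\lc\to1$ as $d\to\infty$. Dickson and Heydenreich \cite{DH23} found further terms from the lace expansion of \cite{HHLM19}. The coefficients $1,\frac32,2$ in their expansion for the Gaussian model are the first three in \eqref{eq:main}. Van der Hofstad and Sakai \cite{HofSak05} obtained a similar sum over all cycle lengths for spread-out bond percolation on $\mathbb Z^d$ with $d>6$.

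To our knowledge, \cite{Dic25} contains the only earlier proof of \eqref{eq:intro}. It takes from \cite{Dic24} a bound on the critical triangle diagram and the sharpness of the phase transition. It then proves convergence and continuity of the lace expansion, characterises $\lc$ through an $L^1$ spectral radius, and estimates the expansion coefficients using the spherical transform and the diagrammatic bounds of \cite{DH23}. None of these steps or results is used below. What we keep from \cite{Dic24,Dic25} is the observation that the adjacency operator has small $L^2$ norm compared with $a$, which we prove directly in Lemma~\ref{lem:rho}. A spectral gap was used earlier to compare a percolation threshold with that of a tree by Benjamini, Nachmias and Peres \cite{BNP11}.

Some corrections in other models are known without the lace expansion. Federico, van der Hofstad, den Hollander and Hulshof \cite{FHHH17} use an exploration for their lower bound on the Hamming graph, although their upper bound uses the lace expansion. Qiu \cite{Qiu26} obtains upper bounds of the correct order for spread-out bond percolation from branching random walk moments and a block construction. He too bounds a loss from repeated contacts by $(N-1)_+\le\binom N2$. Closest in spirit to \eqref{eq:idea} is the non-rigorous $1/d$ expansion of Harris and Schwarz \cite{HS05}, who correct the tree equation for $\theta$ by diagrams with a vertex connected to infinity.

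The individual tools are classical. The green vertices of Section~\ref{sec:count} are the ghost field, as used by Aizenman and Barsky \cite{AB87}. Lemma~\ref{lem:explore} consists of a special case of the van den Berg--Kesten inequality \cite{BK85} and the branching comparison of \cite{Pen91}. The exploration that proves it is a simple case of the spatial Markov property of the RCM (see \cite[Section~7]{CL24}). Lemma~\ref{lem:link} is a tree-graph bound in the manner of Aizenman and Newman \cite{AN84}. We prove each of these in the form we need.

\subsection{Outline of the Paper and the Argument}

Section~\ref{sec:prelim} recalls three standard facts about Poisson processes and bounds all the diagrams we meet in terms of $T$. Section~\ref{sec:count} proves \eqref{eq:idea}, together with a version that remains useful when $\theta=0$, and two lemmas on clusters. Section~\ref{sec:threshold} bounds $\E(N-1)_+$ from both sides and deduces Theorem~\ref{thm:main}. Section~\ref{sec:models} evaluates the diagrams for the two examples.

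\section{Preliminaries}\label{sec:prelim}

\paragraph{Normalisation.}
From now on, integrals and $L^p$ norms on $\Hd$ are taken with respect to $\mathrm dx:=a^{-1}\mu(\mathrm dx)$. Put
\[
z:=a\lambda,\qquad \zc:=a\lc,\qquad u_n:=a^{1-n}\varphi^{\star n}.
\]
Then $\eta$ has intensity $z\dd x$, each $\varphi(x,y)\dd y$ is a probability measure, and $u_n$ is the $n$-fold convolution of $\varphi$ with respect to $\mathrm dx$. In particular $0\le u_n\le1$. Writing $u_n$ also for the function $u_n(\cdot,o)$, we have
\[
\ell_{i+j}=u_{i+j}(o,o)=\int u_iu_j\dd x,\qquad t_{i,j,k}=\int u_iu_ju_k\dd x .
\]

\paragraph{Poisson processes.}
We use the following facts from \cite[Chapters~3--5]{LP17}. A union of independent Poisson processes is Poisson, and the intensities add (\emph{superposition}). If each point $x$ of a Poisson process of intensity $\nu$ is kept independently with probability $p(x)$, then the kept and the discarded points form independent Poisson processes of intensities $p\nu$ and $(1-p)\nu$ (\emph{thinning}). Finally, for finite $A\subset\Hd$ and measurable $f\ge0$, \emph{Mecke's formula} gives
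\[
\E\sum_{\substack{x_1,\dots,x_k\in\eta\\ \text{distinct}}}f(\xi^A,x_1,\dots,x_k)
=z^k\int\E f\big(\xi^{A\cup\{x_1,\dots,x_k\}},x_1,\dots,x_k\big)\dd x_1\cdots\mathrm dx_k .
\]

Let $\theta=\theta(z):=\Prob(\#\Cl(o)=\infty)$, which is non-decreasing by superposition. By Mecke's formula all degrees are almost surely finite, and $\theta>0$ exactly when $\xi$ has an infinite cluster with positive probability. Deleting the finitely many vertices in a ball does not affect the existence of an infinite cluster. That event is thus independent of the restriction of $\xi$ to every ball, and so has probability $0$ or $1$. Hence
\[
\zc=\inf\{z\colon\theta(z)>0\}.
\]

\paragraph{Operators.}
Define the symmetric averaging operator $Df(x):=\int\varphi(x,y)f(y)\dd y$, so that $u_{n+1}=Du_n$. Let $\rho$ be its operator norm on $L^2$. The next lemma is the only place in the proof of Theorem~\ref{thm:main} where negative curvature or (A.2) is used.

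\begin{lemma}\label{lem:rho}
Under Assumption~A, $\rho\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
We apply Schur's test in the upper half-space model, with $o=(0,\dots,0,1)$ and test function $h(x)=x_d^{1/4}$. The isometry $y\mapsto x_dy+(x_1,\dots,x_{d-1},0)$ sends $o$ to $x$ and multiplies $h$ by $h(x)$. Therefore $Dh=\kappa h$, where $\kappa:=Dh(o)$.

The point at distance $r$ from $o$, in a direction at angle $\alpha$ to the upward vertical, has height $(\e^r\sin^2\frac\alpha2+\e^{-r}\cos^2\frac\alpha2)^{-1}$. At that point $h\le\e^{-r/4}(\sin\frac\alpha2)^{-1/2}$. The last factor is integrable over directions, so for every $R>0$,
\[
\kappa\le C_d\Big(\int_{B_R}\varphi(o,y)\dd y+\e^{-R/4}\Big).
\]
By (A.2), $\kappa\to0$. The Cauchy--Schwarz inequality gives $|Df|^2\le Dh\cdot D(|f|^2/h)=\kappa h\,D(|f|^2/h)$. Integrating and using the symmetry of $D$, we get $\|Df\|_2^2\le\kappa^2\|f\|_2^2$. Thus $\rho\le\kappa$.
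\end{proof}

Since $\ell_{2i+m}=\int u_i\,D^mu_i\dd x$ and $u_1,u_2\le1$, we have
\begin{equation}\label{eq:loops}
\ell_{2i+m}\le\rho^m\ell_{2i}\quad(i\ge1,\ m\ge0),\qquad T\le2\ell_4\le2\rho^2 .
\end{equation}

\begin{lemma}\label{lem:diagrams}
Suppose that $\rho\le\frac18$. If $n\ge3$, and if at most one of $i,j,k\ge1$ equals $1$, then
\[
\ell_n\le4^{4-n}\sqrt T,\qquad t_{i,j,k}\le4^{7-i-j-k}\,T .
\]
\end{lemma}

\begin{proof}
For $f\ge0$, Jensen's inequality gives $(Df)^{3/2}\le D(f^{3/2})$, so $\|Df\|_3^3\le\rho^2\|f\|_3^3\le4^{-3}\|f\|_3^3$. Since $\|u_2\|_3^3\le T$, it follows that $\|u_j\|_3\le4^{2-j}T^{1/3}$ for $j\ge2$. H\"older's inequality now yields
\[
t_{i,j,k}\le4^{6-i-j-k}\,T\qquad(i,j,k\ge2).
\]
For $j\ge3$, Jensen's inequality also gives $u_j^2\le D(u_{j-1}^2)$, so by the symmetry of $D$,
\[
t_{1,j,j}\le t_{2,j-1,j-1}\le4^{6-2j}\,T .
\]
The resulting bound on $t_{1,j,j}$ also holds for $j=2$, because $t_{1,2,2}\le T$. Finally, the Cauchy--Schwarz inequality for the probability measure $u_1\dd x$ gives, for $j,k\ge2$ and $n\ge3$,
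\[
t_{1,j,k}\le\sqrt{t_{1,j,j}\,t_{1,k,k}}\le4^{6-j-k}\,T,\qquad
\ell_n\le\sqrt{t_{1,n-1,n-1}}\le4^{4-n}\sqrt T.\qedhere
\]
\end{proof}

\section{Counting Neighbours in Large Clusters}\label{sec:count}

The identity \eqref{eq:idea} says nothing when $\theta=0$, so we introduce a parameter $\gamma\in[0,1)$. Colour each vertex green independently with probability $\gamma$, added points included. Call a set of vertices \emph{large} if it is infinite or contains a green vertex, and define
\[
E_x:=\{\Cl(x)\text{ is large}\},\qquad M:=\Prob(E_x).
\]
The value $M$ does not depend on $x$. For $\gamma=0$ we have $M=\theta$. For $\gamma>0$ we have $M=1-\E(1-\gamma)^{\#\Cl(o)}$, which is positive and tends to $\theta$ as $\gamma\downarrow0$. Let
\[
N:=\#\{x\in\eta\colon x\text{ is adjacent to }o\text{ in }\xi^o,\text{ and the cluster of }x\text{ in }\xi\text{ is large}\}.
\]

\begin{lemma}\label{lem:identity}
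We have $(z-1)M\le\E(N-1)_+$, with equality if $\gamma=0$.
\end{lemma}

\begin{proof}
Mecke's formula gives $\E N=z\int\varphi(o,x)\Prob(E_x)\dd x=zM$. Hence $\E(N-1)_+=zM-\Prob(N\ge1)$. The set $\Cl(o)$ consists of $o$ and the clusters in $\xi$ of its finitely many neighbours. It is therefore large exactly when $N\ge1$ or $o$ is green. So $\Prob(N\ge1)\le M$, with equality if $\gamma=0$.
\end{proof}

Two vertices counted by $N$ lie either in different clusters of $\xi$ or in the same one. The next two lemmas handle these cases.

\begin{lemma}\label{lem:explore}
For distinct $x,y\in\Hd$,
\begin{equation}\label{eq:twoarm}
\Prob\big(E_x\cap E_y\cap\{\Cl(x)\cap\Cl(y)=\emptyset\}\big)\le M^2 .
\end{equation}
Moreover,
\begin{equation}\label{eq:GW}
\theta\le2(z-1)_+ .
\end{equation}
\end{lemma}

\begin{proof}
Explore $\Cl(x)$, starting with only $x$ discovered. In each step we \emph{process} an oldest discovered vertex that is not yet processed, by discovering its neighbours among the undiscovered points of $\eta$. We reveal colours on discovery, and stop when no vertex is left to process.

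Condition on the first $m$ steps, and let $V$ be the set of processed vertices. By thinning and induction on $m$, the undiscovered points of $\eta$ form a Poisson process $\eta'$ of intensity
\[
z\prod_{v\in V}\big(1-\varphi(v,w)\big)\dd w\le z\dd w .
\]
The edges with no endpoint in $V$, and the colours of $\eta'\cup\{y\}$, have not been examined and keep their original law. By superposition, the cluster of $y$ in the graph induced on $\eta'\cup\{y\}$ is large with conditional probability at most $M$. If $\Cl(x)\cap\Cl(y)=\emptyset$, this cluster is $\Cl(y)$.

The event $F_m:=E_x\cup\{\#\Cl(x)\ge m\}$ is determined by the first $m$ steps. So the left side of \eqref{eq:twoarm} is at most $M\,\Prob(F_m)$. Since $F_m\downarrow E_x$, this proves \eqref{eq:twoarm}.

Given the past, each step discovers a Poisson number of points with mean at most $z$. Hence $\theta$ is at most the survival probability $s$ of a branching process with Poisson$(z)$ offspring, which solves $1-s=\e^{-zs}$. If $s>0$, then $zs=-\log(1-s)\ge s+\frac12s^2$, so $s\le2(z-1)$.
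\end{proof}

By cutting paths at their last visit to a finite set $A$, we see that the clusters of $\xi^A$ meeting $A$ have union $\bigcup_{v\in A}\Cl(v)$. Consequently,
\begin{equation}\label{eq:exit}
\text{if a large cluster of $\xi^A$ meets $A$, then $E_v$ occurs for some $v\in A$.}
\end{equation}
For added points $x$ and $y$, a \emph{$k$-link} from $x$ to $y$ is a walk $x=w_0,w_1,\dots,w_k=y$ in the graph such that $w_1,\dots,w_{k-1}$ are distinct points of $\eta$. We allow $k\ge1$ if $x\ne y$, and $k\ge3$ if $x=y$. The $k$ edges of a link are therefore distinct.

\begin{lemma}\label{lem:link}
For such $x,y,k$ and any finite set $B$ of added points, which may include $x$ and $y$,
\[
\Prob\Big(\{\text{there is a $k$-link from $x$ to $y$}\}\cap\bigcup_{v\in B}E_v\Big)\le(\#B+k-1)\,M\,z^{k-1}u_k(x,y).
\]
\end{lemma}

\begin{proof}
Bound the indicator that a link exists by the number of links, and apply Mecke's formula. The inner vertices become a set $W=\{w_1,\dots,w_{k-1}\}$ of added points. The union becomes the event that some $v\in B$ lies in a large cluster of $\xi^{W\cup\{v\}}$, which by \eqref{eq:exit} implies $\bigcup_{v\in B\cup W}E_v$. This last event has probability at most $(\#B+k-1)M$, and it is independent of the edges between added points. The probability in the lemma is therefore at most
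\[
(\#B+k-1)\,M\,z^{k-1}\int\prod_{i=1}^k\varphi(w_{i-1},w_i)\dd w_1\cdots\mathrm dw_{k-1},
\]
and the integral is $u_k(x,y)$.
\end{proof}

\section{Estimating the Percolation Threshold}\label{sec:threshold}

Both of our bounds involve the series
\[
S(z):=\sum_{n\ge3}\frac{n-1}{2}\,z^{n-1}\ell_n .
\]

\begin{prop}\label{prop:upper}
For every $z>0$ we have $z-1\le S(z)+\frac12z^2\theta$.
\end{prop}

\begin{proof}
Let $\gamma>0$. By Lemma~\ref{lem:identity}, the inequality $(N-1)_+\le\binom N2$, and Mecke's formula,
\[
(z-1)M\le\frac{z^2}{2}\iint\varphi(o,x)\varphi(o,y)\,
\Prob\big(x\text{ and }y\text{ both lie in large clusters of }\xi^{\{x,y\}}\big)\dd x\dd y .
\]
If the two clusters are different, then they are $\Cl(x)$ and $\Cl(y)$, and \eqref{eq:twoarm} applies. If they are the same, then there is a link from $x$ to $y$, and $E_x\cup E_y$ occurs by \eqref{eq:exit}. Lemma~\ref{lem:link} with $B=\{x,y\}$ thus shows that the probability in the integrand is at most
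\[
M^2+M\sum_{k\ge1}(k+1)z^{k-1}u_k(x,y).
\]
Since $\iint\varphi(o,x)u_k(x,y)\varphi(y,o)\dd x\dd y=\ell_{k+2}$, we obtain $(z-1)M\le\frac12z^2M^2+MS(z)$. Divide by $M>0$ and let $\gamma\downarrow0$.
\end{proof}

\begin{prop}\label{prop:lower}
If $\rho\le\frac18$, $z\le2$ and $\theta>0$, then $z-1\ge S(z)-C\theta\sqrt T-CT$.
\end{prop}

\begin{proof}
Let $\gamma=0$, so that $M=\theta$ and large means infinite.

\emph{Step 1: Reduction to a count of cycles.}
An \emph{ear} of a cycle $c$ is either a path that shares no edge with $c$ and meets $c$ exactly in its two distinct endpoints, or a cycle that meets $c$ in exactly one vertex. Call a cycle $c$ through $o$ in $\xi^o$ \emph{good} if it has no ear and $c\setminus\{o\}$ lies in an infinite cluster of $\xi$.

If $c$ and $c'$ are different cycles through $o$, then $c$ has an ear: take an edge of $c'$ that is not in $c$, and extend it along $c'$ in each direction until it first meets $c$. So there is at most one good cycle. If there is one, then $N\ge2$. By Lemma~\ref{lem:identity},
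\begin{equation}\label{eq:good}
(z-1)\theta=\E(N-1)_+\ge\E\,\#\{\text{good cycles}\}.
\end{equation}

Fix $n\ge3$ and distinct added points $x_0=o,x_1,\dots,x_{n-1}$. Put $x_n=o$ and $\omega:=\prod_{i=1}^n\varphi(x_{i-1},x_i)$. Call a triple of integers $(p,q,k)$ \emph{admissible} if $0\le p\le q\le n-1$ and
\[
k\ge3\ \text{ when }p=q,\qquad k\ge2\ \text{ when }q-p\in\{1,n-1\},\qquad k\ge1\ \text{ otherwise}.
\]
Let $G$ be the event that there is a $k$-link from $x_p$ to $x_q$ for some admissible triple. The $n$ edges $x_{i-1}x_i$ are all present with probability $\omega$, independently of $G$ and of the events $E_{x_i}$. When they are present, the cycle they form has an ear exactly if $G$ occurs. Each cycle through $o$ has two orientations, so Mecke's formula gives
\begin{equation}\label{eq:goodMecke}
\E\,\#\{\text{good cycles}\}\ge\sum_{n\ge3}\frac{z^{n-1}}2\int\omega\;\Prob\Big(\bigcup_{i=1}^{n-1}(E_{x_i}\setminus G)\Big)\dd x_1\cdots\mathrm dx_{n-1}.
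\end{equation}

\emph{Step 2: Bonferroni's inequality.}
If $\Cl(x_i)$ meets $\Cl(x_j)$ for some $i\ne j$, then there is a $k$-link from $x_i$ to $x_j$ with $k\ge2$, and so $G$ occurs. Hence \eqref{eq:twoarm} gives $\Prob\big((E_{x_i}\cap E_{x_j})\setminus G\big)\le\theta^2$. Lemma~\ref{lem:link} with $B=\{x_i\}$ gives
\[
\Prob(E_{x_i}\setminus G)\ge\theta-\theta\sum_{(p,q,k)}k\,z^{k-1}u_k(x_p,x_q),
\]
where the sum is over admissible triples. The probability of a union is at least the sum of the probabilities, minus the sum of those of the pairwise intersections. Therefore
\begin{equation}\label{eq:bonf}
\Prob\Big(\bigcup_{i=1}^{n-1}(E_{x_i}\setminus G)\Big)\ge\theta\Big(n-1-n^2\theta-n\sum_{(p,q,k)}k\,z^{k-1}u_k(x_p,x_q)\Big).
\end{equation}

\emph{Step 3: Integration.}
The integral of $\omega$ is $\ell_n$, and
\begin{equation}\label{eq:ear}
\int\omega\,u_k(x_p,x_q)\dd x_1\cdots\mathrm dx_{n-1}=
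\begin{cases}\ell_n\ell_k&\text{if }p=q,\\ t_{q-p,\,n-q+p,\,k}&\text{if }p<q.\end{cases}
\end{equation}
This is immediate if $p=q$ or $p=0$. Otherwise, integrate first over all variables except $x_p$. The result is an isometry-invariant function of $(x_0,x_p)$, and hence a symmetric one. We may therefore fix $x_p=o$ and integrate over $x_0$ instead, which returns us to the case $p=0$.

For an admissible triple with $p<q$, at most one of $q-p$, $n-q+p$ and $k$ equals $1$. For one with $p=q$, we have $k\ge3$. In both cases Lemma~\ref{lem:diagrams} bounds \eqref{eq:ear} by $4^{8-n-k}T$. There are at most $n^2$ pairs $(p,q)$. Combining \eqref{eq:good}--\eqref{eq:ear}, dividing by $\theta$ and using $z\le2$, we get
\[
z-1\ge S(z)-\theta\sqrt T\sum_{n\ge3}n^2\,2^{n}\,4^{4-n}-T\sum_{n\ge3}\sum_{k\ge1}n^3k\,2^{n+k}\,4^{8-n-k}.
\]
Both numerical series converge.
\end{proof}

The main theorem follows by approaching $\zc$ from each side.

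\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:rho} and \eqref{eq:loops}, both $\rho$ and $T$ tend to $0$. Once $\rho\le\frac18$, Lemma~\ref{lem:diagrams} gives
\[
S(2)+S'(2)\le C\sqrt T .
\]
Take $L$ so large that $\rho\le\frac18$ and $S(2)<1$. Proposition~\ref{prop:upper} then forces $\theta(2)>0$, so $\zc\le2$. By \eqref{eq:GW}, $\zc\ge1$.

For $z<\zc$ we have $\theta=0$, and Proposition~\ref{prop:upper} gives $z-1\le S(z)$. Letting $z\uparrow\zc$, we find
\begin{equation}\label{eq:apriori}
0\le\zc-1\le S(\zc)\le S(2)\le C\sqrt T .
\end{equation}
In particular $\zc<2$ and $\zc\to1$. The mean value theorem and \eqref{eq:apriori} now give
\[
\zc-1\le S(1)+(\zc-1)S'(2)\le S(1)+CT .
\]

For $\zc<z\le2$ we have $0<\theta\le2(z-1)$ and $S(z)\ge S(1)$. Letting $z\downarrow\zc$ in Proposition~\ref{prop:lower} and using \eqref{eq:apriori}, we obtain
\[
\zc-1\ge S(1)-C(\zc-1)\sqrt T-CT\ge S(1)-CT .
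\]
This proves \eqref{eq:main}. Finally, \eqref{eq:loops} gives $\ell_n\le8^{6-n}\ell_6$ for $n\ge6$. The terms of $S(1)$ with $n\ge5$ thus sum to at most $C(\ell_5+\ell_6)$, which proves \eqref{eq:trunc}.
\end{proof}

\section{Calculations for Specific Models}\label{sec:models}

In this section $u_n(r)$ is the value of $u_n(x,o)$ when $\mathrm{dist}(x,o)=r$.

\subsection{Heat Kernel RCM}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
Here $a=\Acal_L$, and (A.2) holds because $\sup H_L\to0$. The semigroup property gives $u_n=\Acal_LH_{nL}$. Hence
\[
\ell_n=\Acal_L(2\pi nL)^{-3/2}\e^{-nL/2},\qquad u_n(r)\le\Acal_LL^{-3/2}\e^{-nL/2}\frac r{\sinh r},
\]
and so
\[
T=\frac{4\pi}{\Acal_L}\int_0^\infty\big(u_1(r)+u_2(r)\big)u_2(r)^2(\sinh r)^2\dd r
\le8\pi\Acal_L^2L^{-9/2}\e^{-5L/2}\int_0^\infty\frac{r^3}{\sinh r}\dd r .
\]
The last integral is finite, and the result follows from \eqref{eq:main}.
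\end{proof}

\subsection{Boolean Disc RCM}

\begin{proof}[Proof of Theorem~\ref{thm:boolean}]
Put $m=d-1$ and let $L\ge1$. Expanding $(\sinh r)^m$ binomially and integrating gives
\begin{equation}\label{eq:volume}
a=\mu(B_L)=\frac{\Sph_{d-1}}{m2^m}\,\e^{mL}(1-\delta),
\end{equation}
where $\delta=\Oh(\e^{-L})$ for $d=2$, $\delta=\Oh(L\e^{-2L})$ for $d=3$, and $\delta\sim\frac{m^2}{m-2}\e^{-2L}$ for $d\ge4$. Since $a\to\infty$, Assumption~A holds. By \eqref{eq:main} and \eqref{eq:loops},
\begin{equation}\label{eq:first}
a\lc=1+\ell_3+\Oh(\ell_4).
\end{equation}

Consider points at distances $r,s>0$ from $o$ whose directions make an angle $\alpha$. By the hyperbolic cosine rule, they are within distance $L$ of each other exactly when
\[
\sin^2\frac\alpha2<v:=\frac{\cosh L-\cosh(r-s)}{2\sinh r\sinh s}.
\]
Let $Q(r,s)$ be the probability of this for uniform directions. The density of $\alpha$ shows that
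\[
Q\sim b\,v^{m/2}\ \text{ as }v\downarrow0,\qquad\text{where }b:=\frac{\Sph_{d-2}}{\Sph_{d-1}}\,\frac{2^m}{m},
\]
and hence that $Q\le C_d(v)_+^{m/2}\le C_d\,\e^{mL/2}(\sinh r\sinh s)^{-m/2}$ for all $r,s$.

Let $g(r):=a^{-1}\Sph_{d-1}(\sinh r)^m$ be the radial density of $\mathrm dx$. The upper bound on $Q$ gives
\[
u_2(r)=\int_0^LQ(r,s)g(s)\dd s\le C_d(\sinh r)^{-m/2},\qquad
\ell_4=\int_0^{2L}u_2(r)^2g(r)\dd r\le C_dL\e^{-mL}.
\]
Next, measuring distances from the boundary of $B_L$,
\[
\e^{mL/2}\ell_3=\int_0^L\!\!\int_0^L\e^{mL/2}\,Q(L-r,L-s)\,g(L-r)\,g(L-s)\dd r\dd s .
\]
For fixed $r,s$ we have $g(L-r)\to m\e^{-mr}$, and the value of $v$ at $(L-r,L-s)$ is asymptotic to $\e^{r+s-L}$. The integrand therefore converges to $bm^2\e^{-m(r+s)/2}$. By the upper bound on $Q$, it is dominated by $C_d\e^{-m(r+s)/2}$. Hence $\ell_3\sim4b\,\e^{-mL/2}$.

Substituting into \eqref{eq:first} gives \eqref{eq:boolean}. Dividing by \eqref{eq:volume} shows that the left side of \eqref{eq:boolean2} equals $(1+o(1))\,4b\,\e^{-mL/2}+(1+o(1))\,\delta$. For $d=2,3,4,5$ the constant $4b$ is $\frac8\pi$, $4$, $\frac{64}{3\pi}$, $12$ respectively, and \eqref{eq:boolean2} follows.
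\end{proof}

\begin{remark}\label{rem:factor}
In \cite[Section~8.3]{Dic25}, the volume of a sector of $B_L$ with half-angle $\alpha\sim2\e^{-r/2}$ is given to leading order as
\[
\Sph_{d-2}\,\frac{\alpha^m}{m}\cdot\frac{\e^{mL}}{m2^m}.
\]
This is asymptotic to $\Sph_{d-2}m^{-2}\e^{m(L-r/2)}$, but it is evaluated there as twice that quantity, and the extra factor carries through to $\ell_3$. The case $d=3$ gives an independent check. Using the three side lengths of a triangle as coordinates,
\[
\varphi^{\star3}(o,o)=8\pi^2\iiint\sinh r\,\sinh s\,\sinh t\dd r\dd s\dd t\sim\pi^2\e^{3L},
\]
where the integral is over the triples in $(0,L)^3$ that satisfy the triangle inequalities. Since $a\sim\frac\pi2\e^{2L}$, we get $\ell_3\sim4\e^{-L}$, in agreement with \eqref{eq:boolean}.
\end{remark}

\end{document}
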